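\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\QM}{QM}

\title[Finite generation at the minimal lc center]{A local criterion for finite generation of higher rank lc places}
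\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Y,\Delta)$ be an lc pair such that $-(K_Y+\Delta)$ is ample over an affine base, and let $v$ be an lc place of any rational rank. We show that the graded algebras which $v$ induces on multi-section rings are finitely generated if and only if this holds for the local rings at the generic points of the minimal lc centers. The local condition holds if and only if $v$ is the smallest lc place satisfying finitely many inequalities. This replaces the hypotheses of Z.~Chen's finite generation theorem by a necessary and sufficient condition. As consequences, we extend that theorem to varieties that are not of klt type, show that its irreducibility hypothesis cannot be omitted, and classify the finitely generated lc places centered at a toroidal minimal lc center.
\end{abstract}

\maketitle
\tableofcontents

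\section{Introduction}

The canonical degenerations in K-stability are built from valuations. One finds a valuation $v$ on a ring $R$ by minimizing a functional, and then has to prove that the associated graded algebra $\gr_v(R)$ is finitely generated. This was done for Fano varieties in \cite{LXZ22}, for klt singularities in \cite{XZ25}, and for Fano fibrations in \cite{HMQWZ26}; see \cite{Wu26} for related results on affine Calabi--Yau varieties. The valuations in question are lc places of $\Q$-complements. For divisorial valuations this property is enough by \cite{BCHM10}, but in higher rational rank it is not \cite[\S 6]{LXZ22}. So one would like to know exactly which lc places are finitely generated.

\subsection{Finite generation on log Fano pairs}
The sufficient condition of \cite{LXZ22,XZ25} amounts to asking that $v$ be monomial along the boundary of a qdlt log Fano pair. Chen \cite[Thm.\ 1.1]{Che25} weakened it as follows. Let $(Y,\Delta)$ be lc with $-(K_Y+\Delta)$ ample over an affine base, write $\lfloor\Delta\rfloor=E=E_1+\dots+E_r$, and assume:
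\begin{enumerate}[label=(\alph*),nosep]
\item all lc centers lie in $E$;
\item the $E_i$ are $\Q$-Cartier at the generic points of the lc centers;
\item $Z=\bigcap_i E_i$ is irreducible, with generic point $\zeta$.
\end{enumerate}
Then every valuation in $\QM^\circ_\zeta(Y,E)$, the set of monomial valuations at $\zeta$ with positive weights, has a finitely generated graded algebra on every multi-section ring of $\Q$-Cartier divisors. Conditions (a) and (b) force $Y$ to be of klt type.

We drop (a), (b) and (c), allow every lc place of $(Y,\Delta)$, and give a necessary and sufficient condition. Throughout, $\Bbbk$ is a field of characteristic $0$ and $S=\Spec(A)$ is essentially of finite type over $\Bbbk$. For Weil divisors $L_1,\dots,L_s$ on a normal integral $S$-scheme $Y$, put
\[
R(L_1,\dots,L_s)=\bigoplus_{n\in\N^s}H^0(Y,\OO_Y(n_1L_1+\dots+n_sL_s))\,z^n\subseteq K(Y)[z_1,\dots,z_s].
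\]
A valuation of $K(Y)$ filters each summand, viewed as a space of rational functions. For $\Q$-Cartier divisors this filtration differs from the one in \cite{Che25} by a shift that is linear in $n$, so the graded algebra is the same.

\begin{thm}[Theorem \ref{thm:fano}]\label{main1}
Let $(Y,\Delta)$ be an lc pair, projective over $S$, such that $-(K_Y+\Delta)$ is ample over $S$. Let $v$ be a nontrivial lc place of $(Y,\Delta)$, and let $\mathcal{W}$ be the set of generic points of the minimal lc centers contained in the closure of the center of $v$. Then the following are equivalent:
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item For all Weil divisors $L_1,\dots,L_s$ that are $\Q$-Cartier at the generic points of the lc centers, both $R=R(L_1,\dots,L_s)$ and $\gr_v(R)$ are of finite type over $A$.
\item $\gr_v(R(L))$ is of finite type over $A$ for one ample divisor $L$.
\item $\gr_v(\OO_{Y,w})$ is of finite type over $\OO_{Y,w}$ for each $w\in\mathcal{W}$.
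\item For each $w\in\mathcal{W}$ there are $f_1,\dots,f_k\in\OO_{Y,w}$ with the following property: if $u$ is an lc place of $(Y,\Delta)$ with center on $\Spec(\OO_{Y,w})$ and $u(f_j)\ge v(f_j)$ for all $j$, then $u\ge v$ on $\OO_{Y,w}$.
\end{enumerate}
\end{thm}

Taking the $f_j$ to be local equations of multiples of the $E_i$, we obtain Chen's theorem without (a).

\begin{cor}[Corollary \ref{cor:chen}]\label{main2}
Let $(Y,\Delta)$ be as in Theorem \ref{main1}. Let $E_1,\dots,E_r$ be reduced divisors with $E=\sum_iE_i\le\Delta$, such that $Z=\bigcap_iE_i$ is irreducible with generic point $\zeta$. Assume that the $E_i$ are $\Q$-Cartier at the generic points of the minimal lc centers contained in $Z$. Then every $v\in\QM_\zeta^\circ(Y,E)$ satisfies the conditions of Theorem \ref{main1}.
\end{cor}

\begin{rem}
(1) If $S$ is a point, there is only one minimal lc center (see \cite[\S 6]{Amb03}). Thus a single local ring decides finite generation for all lc places and all multi-section rings. At the other extreme, the case $Y=S$ covers every affine lc pair.

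(2) In Theorem \ref{main1} and Corollary \ref{main2}, $Y$ need not be of klt type, or even Cohen--Macaulay. For $\Q$-factorial lc log Fano pairs, the finite generation of $R$ itself is due to Hu \cite{Hu17}.

(3) The remaining hypotheses are needed. Chen's theorem fails without (c), already for two cubic hypersurfaces in $\PP^6$ (Example \ref{ex:cubics}). Corollary \ref{main2} fails without the $\Q$-Cartier assumption (Example \ref{ex:hexagon}). Theorem \ref{main1} fails if ``ample'' is weakened to ``semi-ample and big'' (Example \ref{ex:nef}).
\end{rem}

\subsection{Calabi--Yau pairs}
We deduce Theorem \ref{main1} from a result with no Fano hypothesis. It applies in particular to every lc place of a $\Q$-complement of a klt Fano pair or a klt singularity. For a valuation $u$ of $K(Y)$ and $\xi\in\R^s$, write
\[
u_\xi\Big(\sum_n f_nz^n\Big)=\min_n\big(u(f_n)+\la\xi,n\ra\big).
\]

\begin{thm}[Theorem \ref{thm:cy}]\label{main3}
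Let $(Y,B)$ be an lc pair, projective over $S$, with $K_Y+B\sim_\Q0$, and let $v$ be a nontrivial lc place of it. Let $L_1,\dots,L_s$ be Weil divisors with $L_1$ big over $S$, and let $R=R(L_1,\dots,L_s)$.
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item Let $a\in R$ be a nonzero homogeneous element whose divisor of zeros is supported on $B$. Then $R$ and $\gr_v(R)$ are both of finite type over $A$ if and only if $R[1/a]$ and $\gr_v(R[1/a])$ are.
\item Assume that $R$ is of finite type over $A$. Then $\gr_v(R)$ is of finite type if and only if there are homogeneous $f_1,\dots,f_k\in R$ with the following property: if $u$ is an lc place of $(Y,B)$, $\xi\in\R^s$, and $u_\xi(f_j)\ge v_0(f_j)$ for all $j$, then $u_\xi\ge v_0$ on $R$.
\end{enumerate}
\end{thm}

The closest earlier result is due to Liu \cite[Thm.\ 1.1]{Liu26}. For a klt affine log Calabi--Yau variety, he showed that finite generation on the anticanonical ring does not depend on the log CY--Fano compactification. Part (1) contains this statement. Liu also introduced the order on lc places given by regular functions, and showed that among the finitely generated valuations the special ones are exactly the maximal ones \cite[Thm.\ 1.2]{Liu26}. Part (2) uses an order of this kind to characterize finite generation itself.

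The use of the extended Rees algebra of several divisorial lc places comes from \cite{Xu21,XZ25,Che25}. For ample polarizations and arbitrary finite sets of lc places, its flatness was proved by Blum and Liu \cite{BL26}. Our way of seeing that it is lc follows the principle that Cox rings of Calabi--Yau pairs are lc; see \cite{GOST15,KO15}.

\begin{proof}[Sketch of the proofs]
We work with Krull domains on which a fixed lc pluricanonical form has poles but no zeros. By a theorem of Hacon and Xu, such a ring is finitely generated as soon as it becomes so after inverting an element whose divisor lies in the polar locus. Hence the extended Rees algebra $\cR$ of any divisorial lc places $v_1,\dots,v_r$ is finitely generated. It is lc, with the Rees variables $t_i$ in the boundary. If the $v_i$ span a small cone around $v$, there is a ring map $\phi\colon\cR\to\gr_v(R)$, and the question is whether $\phi$ is onto.

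Intersections of the divisors $\{t_i=0\}$ are reduced unions of lc centers, so any further boundary equation is a nonzerodivisor on them. Applying this to two cones around $v$ at once, we show that such an equation acts injectively on the cokernel of $\phi$. This gives Theorem \ref{main3}(1). On a log Fano pair, any effective Cartier divisor containing no lc center can be put into a complement, so we may localize all the way to the minimal lc centers.

For the valuative criterion, each component of $\{t_1=\dots=t_r=0\}$ produces an lc place $u$ with $u(f_j)\ge v(f_j)$. If all these places dominate $v$, then $\gr_v(R)\simeq\cR/(t_1,\dots,t_r)$. The converse follows from Izumi's inequality.
\end{proof}

\subsection{Toroidal minimal lc centers}
Suppose that $(Y,\Delta)$ becomes toric at the generic point $w$ of a minimal lc center after completing and extending the residue field. This gives a lattice $M$, a cone $\tau\subseteq M_\R^\vee$, and a finite monodromy group $G\subseteq\mathrm{GL}(M)$; see Definition \ref{def:toroidal}. The lc places centered at $w$ are the valuations $v_\alpha$ with $\alpha$ in the interior of $\tau$. Put
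\[
D_\alpha=\{m\in\tau^\vee:\la\alpha,m\ra\le\la\alpha,gm\ra\text{ for all }g\in G\}.
\]

\begin{cor}[Corollary \ref{cor:toroidal}]\label{main4}
In this situation, $v_\alpha$ satisfies the conditions of Theorem \ref{main1} if and only if the cone $D_\alpha$ is rational. If $G$ is generated by reflections, this holds for every $\alpha$. Otherwise it fails for every $\alpha$ that lies in no proper rational subspace.
\end{cor}

The convex geometry here is the same as in the theorems of Thi\'ery--Thomass\'e \cite{TT04} and Reichstein \cite{Rei03} on SAGBI bases of invariant rings.

\section{Preliminaries}

\subsection{Birational geometry}
Schemes are separated and essentially of finite type over $\Bbbk$. Pairs are normal and integral, with $\Q$-boundaries, and we use the terminology of \cite{KM98}. Valuations are real and trivial on $\Bbbk$. An \emph{lc place} is a valuation of log discrepancy $0$, possibly the trivial one. On any log resolution, the lc places are the monomial valuations at the generic points of the strata of the coefficient one part of the crepant boundary; see \cite[proof of Lem.\ 2.3]{BLX22}. An \emph{lc center} is the closure of the center of a nontrivial lc place.

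The next lemma is all that we need from the minimal model program.

\begin{lem}\label{lem:HX}
Let $X$ be normal, integral and affine, let $0\ne a\in\OO(X)$, and let $\pi\colon W\to X$ be projective and birational with $W$ regular. Let $\Theta$ be a $\Q$-divisor on $W$ with coefficients in $[0,1]$. Assume that
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item $\Theta+\dv_W(a)$ has snc support, and $\lfloor\Theta\rfloor$ and $\dv_W(a)$ have no common component;
\item $K_W+\Theta\sim_\Q Q\ge0$, where each component of $Q$ is $\pi$-exceptional or lies in $\dv_W(a)$.
\end{enumerate}
Then $\OO(W\smallsetminus\Supp Q)$ is of finite type over $\OO(X)$.
\end{lem}

\begin{proof}
The data and the assumptions spread out to varieties over a finitely generated subfield of $\Bbbk$. Finite generation is preserved by localization and is unaffected by extending the ground field. So we may assume that $X$ is a complex variety.

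Over $X^\circ=\{a\ne0\}$ the divisor $Q$ is exceptional. By \cite[Thm.\ 3.4]{Bir12}, a $(K_W+\Theta)$-MMP with ample scaling over $X^\circ$ terminates and contracts $Q$, so $(W,\Theta)$ has a good minimal model over $X^\circ$. By \cite[Thm.\ 1.1]{HX13}, a dlt pair projective over $X$ has a good minimal model over $X$ if it has one over an open subset whose preimage meets every stratum of the reduced boundary. This applies by (1). Hence $\bigoplus_{n\ge0}H^0(W,\OO_W(n\ell Q))$ is of finite type over $\OO(X)$ for sufficiently divisible $\ell$. Its image in $K(X)$ is $\OO(W\smallsetminus\Supp Q)$.
\end{proof}

\begin{lem}\label{lem:regular}
Let $(X,B)$ be an affine lc pair. Let $t_1,\dots,t_r,a\in\OO(X)$ be nonzero, with $\sum_i\dv(t_i)+\epsilon\dv(a)\le B$ for some rational $\epsilon>0$.
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item For $I\subseteq\{1,\dots,r\}$, the ring $\OO(X)/(t_i:i\in I)$ is reduced, and $a$ and the $t_j$ with $j\notin I$ act injectively on it.
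\item At a minimal prime of $(t_1,\dots,t_r)$, the scheme $X$ is regular with parameters $t_1,\dots,t_r$, and $B=\sum_i\dv(t_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two facts about an lc pair. An intersection of lc centers is set-theoretically a union of lc centers \cite[Thm.\ 9.1]{Fuj11}. A reduced union of lc centers is Du Bois, hence seminormal \cite[Thm.\ 1.4]{KK10}.

It follows that the scheme-theoretic intersection $V$ of two reduced unions $V_1,V_2$ of lc centers is reduced. Indeed,
\[
\OO_{V_1\cup V_2}=\OO_{V_1}\times_{\OO_V}\OO_{V_2}\subseteq\OO_{V_1}\times_{\OO_{V_{\rm red}}}\OO_{V_2}
\]
is a finite extension of reduced rings that is bijective on points and on residue fields. By seminormality it is an equality, so $V=V_{\rm red}$.

Apply this to the lc pair $(X,B_I)$, where $B_I=B-\epsilon\dv(a)-\sum_{j\notin I}\dv(t_j)$. For $i\in I$, the scheme $\{t_i=0\}$ is reduced because $X$ is normal, and it is a union of lc centers. By induction, for $I\ne\emptyset$ the scheme $\{t_i=0:i\in I\}$ is a reduced union of lc centers of $(X,B_I)$. None of these centers lies in $\Supp(B-B_I)$, since $(X,B)$ is lc. This proves (1).

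In (2), the maximal ideal is generated by the regular sequence $t_1,\dots,t_r$, by (1). Any further component of $B$ would give the blow-up of the closed point negative log discrepancy.
\end{proof}

\subsection{Calabi--Yau algebras}
Replacing $A$ by a quotient, we assume that it is a domain. Let $K\supseteq A$ be a finitely generated field over $\Bbbk$, of transcendence degree $d$. A \emph{prime divisor} $P$ of $K$ is a discrete valuation ring $\OO_P$ with fraction field $K$ that is essentially of finite type over $\Bbbk$. Fix $0\ne\omega\in(\Omega^d_{K/\Bbbk})^{\otimes N}$, and put
\[
b(P)=-\tfrac1N\ord_P(\omega).
\]
On a normal model $X$ of $K$, the divisor $B_X=\sum_{P\subseteq X}b(P)P$ satisfies $K_X+B_X\sim_\Q0$, and these sub-pairs are crepant to each other.

We call $\omega$ \emph{lc over $A$} if $b(P)\le1$ whenever $A\subseteq\OO_P$. In this case the \emph{lc places of $\omega$} are those of $(W,B_W)$, for any normal model $W$ projective over $S$. They are nonnegative on $A$.

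\begin{defn}
Let $\omega$ be lc over $A$. A \emph{Calabi--Yau algebra} is a Krull domain $R\supseteq A$ with fraction field $K$, such that the localization at each height one prime is a prime divisor $P$ of $K$ with $b(P)\ge0$. A nonzero $a\in R$ is a \emph{boundary element} if $b(P)>0$ for all height one primes containing $a$.
\end{defn}

If such an $R$ is of finite type over $A$, then $X=\Spec(R)$ and $B_X$ form an lc pair.

To check the definition, we use the following fact \cite[Thm.\ 12.3]{Mat86}. Suppose that $R$ has fraction field $K$ and is the intersection of a family of discrete valuation rings of $K$, with each element of $K^\times$ a unit in almost all of them. Then $R$ is Krull, and its localizations at height one primes belong to the family.

For variables $z=(z_1,\dots,z_s)$, we equip $K(z)$ with the form
\[
\tilde\omega=\omega\wedge(d\log z_1\wedge\dots\wedge d\log z_s)^{\otimes N}.
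\]

\begin{lem}\label{lem:gauss}
Let $\omega$ be lc over $A$.
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item $\tilde\omega$ is lc over $A$. Its lc places are the $u_\xi$, where $u$ is an lc place of $\omega$ and $\xi\in\R^s$.
\item For a prime divisor $P$ of $K$ and $\xi\in\Z^s$, the valuation $(\ord_P)_\xi$ defines a prime divisor $P_\xi$ of $K(z)$ with $b(P_\xi)=b(P)$.
\item The height one primes $(z_j)$ of $K[z]$ have $b=1$, and all the others have $b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (3), take a log smooth model $(W,B_W)$ projective over $S$. The boundary of $\tilde\omega$ on $W\times(\PP^1)^s$ is the sum of the pullbacks of $B_W$ and of the toric boundary. For (2), the case $\xi=0$ is clear. In general, replace $z_j$ by $z_j\varpi^{-\xi_j}$, where $\varpi$ is a uniformizer of $\OO_P$. This does not change $\tilde\omega$, since $\omega$ has top degree.
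\end{proof}

\subsection{Valuations and extended Rees algebras}
Let $\omega$ be lc over $A$ and let $v$ be a nontrivial lc place of $\omega$. For $0\ne f\in R\subseteq K$, let $\ini_v(f)\in\gr_v(R)$ be the class of $f$ in degree $v(f)$.

On a log smooth model $W$ over $S$ on which $v$ has a center $\eta$, the boundary is $\dv(x_1\cdots x_n)$ for a regular system of parameters of $\OO_{W,\eta}$. Moreover $v=v_\beta$ is the monomial valuation with some weight $\beta\in\R_{>0}^n$. We call the ring $\OO_{W,\eta}[1/x_1\cdots x_n]$, with these parameters, a \emph{chart} of $v$. Every $A$-subalgebra of $K$ of finite type lies in a chart: choose $W$ such that $B_W$ and the divisors of the generators together have snc support.

\begin{defn}
Fix a chart, let $V\subseteq\R^n$ be the smallest rational subspace containing $\beta$, and let $r=\dim V$. A \emph{frame} is a list $\sigma=(v_{\gamma_1},\dots,v_{\gamma_r})$, where the $\gamma_i\in\Z_{>0}^n$ form a basis of $V$ and $\beta=\sum_i\alpha_i\gamma_i$ with all $\alpha_i>0$. By the choice of $V$, the coefficients $\alpha_i$ are linearly independent over $\Q$. For $f\in K^\times$, put $\sigma(f)=(v_{\gamma_i}(f))_i\in\Z^r$. We call $f$ \emph{$\sigma$-linear} if $v(f)=\la\alpha,\sigma(f)\ra$.
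\end{defn}

Products and quotients of $\sigma$-linear elements are $\sigma$-linear.

\begin{lem}\label{lem:frame}
Every nonzero $f$ in the chart satisfies $v(f)\ge\la\alpha,\sigma(f)\ra$. Given finitely many such elements, there is a frame for which all of them are linear.
\end{lem}

\begin{proof}
The function $\gamma\mapsto v_\gamma(f)$ is the minimum of finitely many integral linear forms, which gives the inequality. Two such forms that agree at $\beta$ agree on $V$. So the function is linear on a conical neighborhood of $\beta$ in $V$, and it suffices to choose the $\gamma_i$ in a common such neighborhood.
\end{proof}

Let $R$ be an $A$-subalgebra of the chart. For any list $\sigma=(v_1,\dots,v_r)$ of monomial valuations with weights in $\Z_{>0}^n$, not necessarily a frame, the \emph{extended Rees algebra} is
\[
\cR_\sigma=\bigoplus_{m\in\Z^r}F_\sigma^m\,t^{-m}\subseteq R[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad F_\sigma^m=\{f\in R:v_i(f)\ge m_i\text{ for all }i\}.
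\]
If $\sigma$ is a frame, Lemma \ref{lem:frame} gives a map of $A$-algebras
\[
\phi_\sigma\colon\cR_\sigma\to\gr_v(R),
\]
which sends $ft^{-m}$ to the class of $f$ in degree $\la\alpha,m\ra$. Since $m\mapsto\la\alpha,m\ra$ is injective, the nonzero homogeneous elements of its image are exactly the $\ini_v(g)$ with $g\in R$ a $\sigma$-linear element.

\section{Main theorems}

In \S\S\ref{ss:fg}--\ref{ss:val} we fix a form $\omega$ that is lc over $A$ and a nontrivial lc place $v$ of it. ``Finite type'' means finite type over $A$.

\subsection{Finite generation of Calabi--Yau algebras}\label{ss:fg}
The following use of \cite{HX13} is in the spirit of the construction of lc modifications in \cite{OX12}.

\begin{lem}\label{lem:fg}
Let $R$ be a Calabi--Yau algebra and let $a$ be a boundary element. If $R[1/a]$ is of finite type, then so is $R$.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_l$ be the height one primes of $R$ containing $a$. Each $\OO_{P_i}$ is a localization of $R$ and is essentially of finite type over $\Bbbk$. So there is a subalgebra $R_0\subseteq R$ of finite type such that $a\in R_0$, $R_0[1/a]=R[1/a]$, and each $\OO_{P_i}$ is a localization of $R_0$. After normalizing, we may assume that $X=\Spec(R_0)$ is normal. The $P_i$ are components of $\dv_X(a)$; let $F$ be the union of the other components. Since $R=R[1/a]\cap\bigcap_i\OO_{P_i}$, we have $R=\OO(X\smallsetminus F)$.

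Choose a rational $\epsilon>0$ with $\epsilon\ord_{P_i}(a)\le b(P_i)$ for all $i$. Let $\pi\colon W\to X$ be a projective log resolution of $\Supp B_X\cup\Supp\dv_X(a)$, and put
\[
C=B_W-\epsilon\dv_W(a).
\]
Then $K_W+C\sim_\Q0$. All coefficients of $C$ are at most $1$, and those along $\dv_W(a)$ are less than $1$. Let $T$ be the union of the strict transform of $F$ and of the exceptional divisors whose coefficient in $C$ is less than $1$. A prime divisor not in $T$ is either exceptional with coefficient $1$, or a height one prime of $R$. In both cases its coefficient in $C$ is nonnegative.

Define $\Theta$ by raising the coefficients of $C$ along $T$ to $1-\delta$, for a small rational $\delta>0$. Then $Q=\Theta-C$ is effective with support $T$, and the assumptions of Lemma \ref{lem:HX} hold. So $\OO(W\smallsetminus T)$ is of finite type.

It remains to see that this ring is $R$. A function regular on $W\smallsetminus T$ has no pole on $X\smallsetminus F$, so it lies in $R$. Conversely, let $f\in R$ have a pole along a prime divisor $P\subseteq W$. Then $\pi(P)\subseteq F$, so $a$ vanishes on $P$, and $P$ has coefficient less than $1$ in $C$. Hence $P\subseteq T$.
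\end{proof}

\begin{lem}\label{lem:rees}
Let $R$ be a Calabi--Yau algebra of finite type contained in a chart, and let $\sigma=(v_1,\dots,v_r)$ be any list of monomial valuations with weights in $\Z^n_{>0}$. Then $\cR_\sigma$ is a Calabi--Yau algebra of finite type for $\tilde\omega$. If $a\in R$ is a boundary element (for instance $a=1$), then Lemma \ref{lem:regular} applies on $\Spec(\cR_\sigma)$ to $t_1,\dots,t_r$ and
\[
\tilde a=a\prod_it_i^{-v_i(a)}.
\]
\end{lem}

\begin{proof}
Let $e_i$ be the $i$th standard basis vector. The valuation $(v_i)_{e_i}$ is monomial with integral weights, one of which is $1$. By Lemma \ref{lem:gauss}(1), it defines a prime divisor $T_i$ of $K(t)$ with $b(T_i)=1$. By definition,
\[
\cR_\sigma=K[t^{\pm1}]\cap\bigcap_P\OO_{P_0}\cap\bigcap_i\OO_{T_i},
\]
where $P$ runs over the height one primes of $R$. Also $\cR_\sigma[1/t_1\cdots t_r]=R[t^{\pm1}]$. By Lemma \ref{lem:gauss}, $\cR_\sigma$ is a Calabi--Yau algebra.

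The element $t_i$ has order $1$ along $T_i$ and order $0$ along all other members of this defining family. So $t_1\cdots t_r$ is a boundary element, and $\cR_\sigma$ is of finite type by Lemma \ref{lem:fg}. The element $\tilde a$ has order $\ord_P(a)$ along $P_0$ and order $0$ along all other members. Thus the boundary of $\Spec(\cR_\sigma)$ is at least $\sum_i\dv(t_i)+\epsilon\dv(\tilde a)$ for small $\epsilon>0$.
\end{proof}

In particular, for such an $R$, the algebra $\gr_v(R)$ is of finite type whenever some $\phi_\sigma$ is surjective.

\subsection{Inverting a boundary element}
The next lemma is the main step.

\begin{lem}\label{lem:key}
Let $R$ be a Calabi--Yau algebra of finite type contained in a chart. Let $\sigma$ be a frame and let $a\in R$ be a $\sigma$-linear boundary element. If $0\ne f\in R$ and $\ini_v(af)$ lies in the image of $\phi_\sigma$, then so does $\ini_v(f)$.
\end{lem}

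\begin{proof}
Write $af=g+h$ in $R$, where $g$ is $\sigma$-linear and $v(h)>v(af)$. If $h=0$, then $f$ is $\sigma$-linear and we are done. Otherwise, choose a second frame $\sigma'$, with coefficients $\alpha'$, for which $a$ and $h$ are linear. Put $m=\sigma(g/a)$ and $m'=\sigma'(h/a)$, so that
\begin{equation}\label{eq:values}
\la\alpha,m\ra=v(f)<v(h/a)=\la\alpha',m'\ra.
\end{equation}
We show that the decomposition $f=g/a+h/a$ can be replaced by one inside $R$, namely that
\begin{equation}\label{eq:split}
f\in F_\sigma^m+F_{\sigma'}^{m'}.
\end{equation}

Let $\cR$ be the extended Rees algebra of the concatenated list $(\sigma,\sigma')$, with variables $t$ and $t'$. Choose $p,p'\in\Z^r$ such that $\sigma\ge p$ and $\sigma'\ge p'$ coordinatewise on both $g/a$ and $h/a$, and hence on $f$. Then $\mu=t^{m-p}$ and $\mu'=t'^{\,m'-p'}$ are monomials with nonnegative exponents, and $\tilde f=ft^{-p}t'^{-p'}$ lies in $\cR$. With $\tilde a=at^{-\sigma(a)}t'^{-\sigma'(a)}$, we have
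\[
\tilde a\tilde f=\mu\cdot g\,t^{-\sigma(g)}t'^{-p'-\sigma'(a)}+\mu'\cdot h\,t^{-p-\sigma(a)}t'^{-\sigma'(h)}\in(\mu,\mu')\cR.
\]

The module $\cR/(\mu)$ is an iterated extension of modules $\cR/(t_i)$. By Lemmas \ref{lem:rees} and \ref{lem:regular}, each $t'_j$ acts injectively on these. So $\cR/(\mu,\mu')$ is an iterated extension of modules $\cR/(t_i,t'_j)$. By the same lemmas $\tilde a$ acts injectively on each of them, and hence on $\cR/(\mu,\mu')$. Thus $\tilde f\in(\mu,\mu')\cR$, and taking homogeneous components gives \eqref{eq:split}.

Write $f=g_1+h_1$ with $g_1\in F_\sigma^m$ and $h_1\in F_{\sigma'}^{m'}$. By Lemma \ref{lem:frame} and \eqref{eq:values}, $v(h_1)>v(f)$. Hence $\ini_v(f)=\phi_\sigma(g_1t^{-m})$.
\end{proof}

\begin{thm}\label{thm:invert}
Let $R$ be a Calabi--Yau algebra and let $a$ be a boundary element. Then $R$ and $\gr_v(R)$ are both of finite type if and only if $R[1/a]$ and $\gr_v(R[1/a])$ are.
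\end{thm}

\begin{proof}
We have $\gr_v(R[1/a])=\gr_v(R)[1/\ini_v(a)]$, which gives one direction. For the other, $R$ is of finite type by Lemma \ref{lem:fg}, so it lies in a chart. Choose $f_1,\dots,f_k\in R$ whose initial forms, together with $1/\ini_v(a)$, generate $\gr_v(R[1/a])$. Choose a frame $\sigma$ for which $a$ and all $f_j$ are linear. For each nonzero $f\in R$, some $\ini_v(a^ef)$ then lies in the image of $\phi_\sigma$. By Lemma \ref{lem:key}, so does $\ini_v(f)$. Thus $\phi_\sigma$ is surjective, and we conclude by Lemma \ref{lem:rees}.
\end{proof}

\subsection{The valuative criterion}\label{ss:val}
We say that $f_1,\dots,f_k\in R$ \emph{determine $v$ on $R$} if every lc place $u$ of $\omega$ with $u(f_j)\ge v(f_j)$ for all $j$ satisfies $u\ge v$ on $R$.

\begin{thm}\label{thm:valuative}
Let $R$ be a Calabi--Yau algebra of finite type with $v\ge0$ on $R$. Then $\gr_v(R)$ is of finite type if and only if finitely many elements determine $v$ on $R$.
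\end{thm}

\begin{proof}
Suppose that $f_1,\dots,f_k$ determine $v$; we may assume that they are nonzero. Choose a chart containing $R$ and a frame $\sigma$ for which they are linear. We claim that
\begin{equation}\label{eq:kernel}
g\in F_\sigma^m\text{ and }v(g)>\la\alpha,m\ra\quad\Longrightarrow\quad g\in\sum_iF_\sigma^{m+e_i}.
\end{equation}
If not, then $gt^{-m}\notin(t_1,\dots,t_r)\cR_\sigma$. This ideal is radical by Lemmas \ref{lem:rees} and \ref{lem:regular}, so it has a minimal prime $\mathfrak p$ that does not contain $gt^{-m}$. By Lemma \ref{lem:regular}(2), the monomial valuation of $(\cR_\sigma)_{\mathfrak p}$ with weight $\alpha_i$ on $t_i$ is an lc place of $\tilde\omega$. By Lemma \ref{lem:gauss}(1), its restriction $u$ to $K$ is an lc place of $\omega$. Since $f_jt^{-\sigma(f_j)}\in\cR_\sigma$, and since $gt^{-m}$ is a unit at $\mathfrak p$, we get
\[
u(f_j)\ge\la\alpha,\sigma(f_j)\ra=v(f_j),\qquad u(g)=\la\alpha,m\ra<v(g).
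\]
This contradicts the choice of the $f_j$, and \eqref{eq:kernel} follows.

Now let $0\ne f\in R$. Consider the finite decompositions $f=\sum_{m\ge\sigma(f)}g_m$ with $g_m\in F_\sigma^m$; there is one with a single term. In each decomposition, the least value of $\la\alpha,m\ra$ with $g_m\ne0$ is at most $v(f)$, so there are only finitely many possibilities for it. Choose a decomposition for which this least value is largest. It is attained at a unique $m$. By \eqref{eq:kernel} and maximality, $v(g_m)=\la\alpha,m\ra$. All other terms have larger value, so $\ini_v(f)=\phi_\sigma(g_mt^{-m})$. Thus $\phi_\sigma$ is surjective, and $\gr_v(R)$ is of finite type.

Conversely, suppose that $\gr_v(R)$ is of finite type, and let $\mathfrak c\subseteq R$ be the center of $v$. Choose nonzero $f_1,\dots,f_k\in R$ that generate $R$ over $A$, include generators of the ideal $\mathfrak c$, and whose initial forms generate $\gr_v(R)$. Let $u$ be an lc place with $u(f_j)\ge v(f_j)$ for all $j$. Then $u\ge0$ on $R$, and its center $\mathfrak q$ contains $\mathfrak c$.

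We first show that $v\le Cu$ on $R$ for some $C>0$. On a projective log resolution $W$ of $\Spec(R)$ with its boundary, $v$ is monomial at the generic point $\eta$ of a stratum. Choose a point $x$ of this stratum lying over $\mathfrak q$. Then
\[
v\le C_1\ord_\eta\le C_1\ord_x\le C_2\ord_{\mathfrak q}\le Cu\quad\text{on }R
\]
for suitable constants, where $\ord_{\mathfrak q}$ is the $\mathfrak qR_{\mathfrak q}$-adic order. The third inequality is Izumi's theorem \cite{Ree89}: on an excellent normal local domain, a divisorial valuation centered at the maximal ideal is bounded by a multiple of the adic order.

The monoid $v(R\smallsetminus0)$ is finitely generated, so it has finitely many elements below any bound. Given $0\ne f\in R$, we can therefore cancel initial forms finitely many times and write $f=g+h$, where $v(h)\ge Cv(f)$ and $g$ is an $A$-linear combination of monomials in the $f_j$ of $v$-value at least $v(f)$. Then $u(g)\ge v(f)$ and $u(h)\ge v(h)/C\ge v(f)$. Hence $u(f)\ge v(f)$.
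\end{proof}

\subsection{Multi-section rings}
We now return to the geometric setting, with $K=K(Y)$ and with $A$ replaced by its image in $K$.

\begin{thm}\label{thm:cy}
Let $(Y,B)$, $v$ and $R$ be as in Theorem \ref{main3}. Then statements \emph{(1)} and \emph{(2)} there hold.
\end{thm}

\begin{proof}
Since $K_Y+B\sim_\Q0$, there is a form $\omega$ with $B_Y=B$. It is lc over $A$, and its lc places are those of $(Y,B)$. For a prime divisor $P\subseteq Y$, let $\xi(P)\in\Z^s$ be the vector of its coefficients in $L_1,\dots,L_s$. Then
\[
R=K[z]\cap\bigcap_{P\subseteq Y}\OO_{P_{\xi(P)}}.
\]
As $L_1$ is big, ratios of sections of its multiples generate $K$, and both $kL_1$ and $kL_1+L_j$ have nonzero sections for sufficiently divisible $k$. So $R$ has fraction field $K(z)$. By Lemma \ref{lem:gauss}, $R$ is a Calabi--Yau algebra for $\tilde\omega$, each $v_\xi$ is an lc place of $\tilde\omega$, and the element $a$ in (1) is a boundary element. Up to regrading, $\gr_{v_\xi}(R)=\gr_v(R)$ for every $\xi$. So (1) follows from Theorem \ref{thm:invert}.

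For (2), since $R$ is of finite type and $v\ge0$ on $H^0(Y,\OO_Y)$, there is $\xi'$ with $v_{\xi'}\ge0$ on $R$. Apply Theorem \ref{thm:valuative} to $v_{\xi'}$. If some elements determine $v_{\xi'}$, then so do their homogeneous components. The lc places of $\tilde\omega$ are the $u_\xi$, and on a homogeneous element the inequalities $u_{\xi+\xi'}\ge v_{\xi'}$ and $u_\xi\ge v_0$ are equivalent. This gives (2).
\end{proof}

\begin{thm}\label{thm:fano}
Let $(Y,\Delta)$ and $v$ be as in Theorem \ref{main1}. Then conditions \emph{(1)--(4)} there are equivalent.
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (2) and let $w\in\mathcal{W}$. Choose a section $a$ of a Cartier multiple of $L$ that does not vanish at $w$, and let $Y_a$ be its affine nonvanishing locus. Then $\gr_v(\OO(Y_a))$ is the part of $z$-degree zero in $\gr_v(R(L))[1/\ini_v(a)]$, so it is of finite type. Localizing at $w$ gives (3).

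The equivalence of (3) and (4) is Theorem \ref{thm:valuative}, with $A=R=\OO_{Y,w}$ and with $\omega$ a local generator of $\OO_Y(N(K_Y+\Delta))$.

It remains to prove that (3) implies (1). A line bundle defined near finitely many points of $Y$ is trivial on a neighborhood of them. So there are an integer $N>0$ and an effective ample Cartier divisor $H$ containing no lc center, such that $N(K_Y+\Delta)$ and all $NL_j$ are principal on the affine open set $U=Y\smallsetminus\Supp H$. Put $O=\OO(U)$.

\emph{Step 1: $\gr_v(O)$ is of finite type over $O$.} In this step the base ring is $O$. Let $\omega$ generate $\OO_U(N(K_Y+\Delta))$, so that $O$ is a Calabi--Yau algebra. Fix a chart of $v$ on a log resolution of $(U,\Delta|_U)$.

For $w\in\mathcal{W}$ we have $\gr_v(O)_w=\gr_v(\OO_{Y,w})$. By (3), there are finitely many elements of $O$ whose initial forms generate each of these algebras. Choose a frame $\sigma$ for which they are linear, and let $\mathcal C$ be the $O$-module $\operatorname{coker}(\phi_\sigma)$. Then $\mathcal C_w=0$ for $w\in\mathcal W$. The same holds at the generic points of the other minimal lc centers, because $\gr_v(O)$ is annihilated by the center of $v$.

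Let $0\ne f\in O$. By prime avoidance, the class of $\ini_v(f)$ in $\mathcal C$ is annihilated by some $a\in O$ that vanishes identically on no lc center. For $e\gg0$, the pair
\[
\big(U,\Delta|_U+\tfrac1{Ne}\dv(a)\big)
\]
is lc. So the form $a^{-1}\omega^{\otimes e}$ is lc over $O$, and with respect to this form $O$ is a Calabi--Yau algebra and $a$ is a boundary element. Since $a$ is a unit at the center of $v$, our chart is also a chart for the new form, the map $\phi_\sigma$ is unchanged, and $a$ is $\sigma$-linear. As $\ini_v(af)=a\cdot\ini_v(f)$ lies in the image of $\phi_\sigma$, so does $\ini_v(f)$, by Lemma \ref{lem:key}. Thus $\mathcal C=0$, and Step 1 follows from Lemma \ref{lem:rees}.

\emph{Step 2: the multi-section ring of $U$.} Let $R_U=R(L_1|_U,\dots,L_s|_U)$. The parts of $R_U$ and $\gr_v(R_U)$ with degrees in $N\N^s$ are polynomial rings over $O$ and $\gr_v(O)$. They are of finite type over $A$ by Step 1.

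An $\N^s$-graded domain is finite over such a Veronese subring whenever the latter is Noetherian. Indeed, the summand belonging to a class in $(\Z/N)^s$ embeds into the subring by multiplication with $c^{N-1}$, for any nonzero homogeneous $c$ in that summand. Hence $R_U$ and $\gr_v(R_U)$ are of finite type over $A$.

\emph{Step 3: from $U$ to $Y$.} For small rational $\epsilon>0$, the pair $(Y,\Delta+\epsilon H)$ is lc and $-(K_Y+\Delta+\epsilon H)$ is ample. By Bertini's theorem there is $B\ge\Delta+\epsilon H$ with $(Y,B)$ lc and $K_Y+B\sim_\Q0$. Then $v$ is an lc place of $(Y,B)$.

Let $R'=R(H,L_1,\dots,L_s)$, with $z_0$ the variable attached to $H$. The element $z_0\in R'$ has divisor of zeros $H$, and
\[
R'[1/z_0]=R_U[z_0^{\pm1}],\qquad\gr_v(R'[1/z_0])=\gr_v(R_U)[z_0^{\pm1}].
\]
By Step 2 and Theorem \ref{main3}(1), $R'$ and $\gr_v(R')$ are of finite type over $A$. So are their quotients $R$ and $\gr_v(R)$.
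\end{proof}

\begin{cor}\label{cor:chen}
Under the assumptions of Corollary \ref{main2}, every $v\in\QM^\circ_\zeta(Y,E)$ is an lc place of $(Y,\Delta)$ and satisfies conditions \emph{(1)--(4)} of Theorem \ref{main1}.
\end{cor}

\begin{proof}
The set $Z$ is an lc center. It contains a minimal one, so the $E_i$ are $\Q$-Cartier at $\zeta$. By \cite[Prop.\ 34]{dFKX17} (see \cite[Def.\ 2.10 and Lem.\ 2.12]{Che25}), $Z$ has codimension $r$, we have $\Delta=E$ near $\zeta$, and $\widehat\OO_{Y,\zeta}$ is the completed local ring of a simplicial toric variety with toric divisors $E_1,\dots,E_r$. The set $\QM^\circ_\zeta(Y,E)$ consists of the toric valuations $v_\alpha$ with $v_\alpha(E_i)=\alpha_i>0$, and these are lc places with center $\zeta$.

We check (4) for $v=v_\alpha$. Let $w\in\mathcal W$, and let $f_i\in\OO_{Y,w}$ be an equation of a Cartier multiple of $E_i$. Let $u$ be any valuation that is nonnegative on $\OO_{Y,w}$ and satisfies $u(f_i)\ge v_\alpha(f_i)$. By continuity, it suffices to show $u\ge v_\beta$ for all $\beta\in\Q^r_{>0}$ with $\beta\le\alpha$.

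Choose positive integers $d_i$ such that $v_\beta(f_i^{d_i})=\lambda$ is independent of $i$, and put $\mathfrak b=(f_1^{d_1},\dots,f_r^{d_r})$. Then $u(\mathfrak b)\ge\lambda$. The fibers of the normalized blow-up of $\mathfrak b$ have dimension at most $r-1$. So the center of a Rees valuation of $\mathfrak b$ has codimension at most $r$. It also lies in the irreducible set $Z$, so it equals $\zeta$. Thus integral dependence on $\mathfrak b^n$ can be tested in $\OO_{Y,\zeta}$, and hence in its completion.

There, up to units, $\mathfrak b$ is generated by one monomial of $v_\beta$-value $\lambda$ on each extremal ray of the dual cone. So every element of $v_\beta$-value at least $n\lambda$ is integral over $\mathfrak b^n$. Given $0\ne f\in\OO_{Y,w}$, choose integers $e>0$ and $n\ge0$ with $v_\beta(f^e)=n\lambda$. Then $f^e$ is integral over $\mathfrak b^n$, so $u(f^e)\ge n\lambda$. That is, $u(f)\ge v_\beta(f)$.
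\end{proof}

\section{Toroidal pairs and examples}

Let $M$ be a lattice, let $\tau\subseteq M_\R^\vee$ be a strongly convex rational polyhedral cone of full dimension, and put $\Lambda=M\cap\tau^\vee$.

\begin{defn}\label{def:toroidal}
A pair $(Y,\Delta)$ is \emph{toroidal at $w$ with cone $\tau$} if, for a coefficient field $\kappa$ of $\widehat\OO_{Y,w}$ and a finite Galois extension $\kappa'/\kappa$, there is a $\kappa'$-isomorphism
\[
\widehat\OO_{Y,w}\otimes_\kappa\kappa'\simeq\kappa'[[\Lambda]]
\]
that identifies $\Delta$ with the toric boundary. The monoid $\Lambda$ is that of the effective principal divisors supported on the boundary, so the Galois group acts on it. Its image $G\subseteq\mathrm{GL}(M)$ is the \emph{monodromy group}.
\end{defn}

Log discrepancies can be computed after completion and \'etale base change. So the lc places centered at $w$ are the restrictions of the toric valuations $v_\alpha$ with $\alpha$ in the interior of $\tau$.

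\begin{lem}\label{lem:galois}
Let $\kappa'/\kappa$ be a finite Galois extension, and let $C$ be a $\kappa$-algebra such that $C'=C\otimes_\kappa\kappa'$ is $\kappa'[\Lambda]$ or $\kappa'[[\Lambda]]$. Assume that the Galois group acts on $\Lambda$ through $G\subseteq\mathrm{GL}(M)$, in such a way that $g(\chi^m)$ is a unit multiple of $\chi^{gm}$. Let $\alpha\in\tau$, and in the complete case assume that $\alpha$ is interior. Then $\gr_{v_\alpha}(C)$ is of finite type over $\kappa$ if and only if $D_\alpha$ is rational.
\end{lem}

\begin{proof}
Put $\psi(m)=\min_{g\in G}\la\alpha,gm\ra$. The intersection of the Galois conjugates of $\{v_\alpha\ge\lambda\}\subseteq C'$ is the monomial ideal $(\chi^m:\psi(m)\ge\lambda)$. By Galois descent it is extended from $\{v_\alpha\ge\lambda\}\subseteq C$, and likewise for strict inequalities. So $\gr_{v_\alpha}(C)\otimes_\kappa\kappa'$ has a basis $(\chi^m)_{m\in\Lambda}$, in which $\chi^m\chi^{m'}$ equals $\chi^{m+m'}$ if $\psi(m+m')=\psi(m)+\psi(m')$, and equals $0$ otherwise.

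The image of this algebra in $\gr_{v_\alpha}(C')=\kappa'[\Lambda]$ is $\kappa'[\Lambda\cap D_\alpha]$. On the other hand, the algebra is spanned by its subalgebras $\kappa'[\Lambda\cap gD_\alpha]$, $g\in G$. So it is of finite type exactly when the monoid $\Lambda\cap D_\alpha$ is finitely generated. The cone $D_\alpha$ has full dimension because its translates cover $\tau^\vee$. Hence this happens exactly when $D_\alpha$ is rational.
\end{proof}

\begin{cor}\label{cor:toroidal}
Let $(Y,\Delta)$ be as in Theorem \ref{main1}, and toroidal at the generic point $w$ of a minimal lc center. Let $\alpha$ lie in the interior of $\tau$.
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item $v_\alpha$ satisfies the conditions of Theorem \ref{main1} if and only if $D_\alpha$ is rational.
\item If $G$ is generated by reflections, then $D_\alpha$ is rational. The converse holds if $\alpha$ lies in no proper rational subspace.
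\end{enumerate}
\end{cor}

\begin{proof}
Here $\mathcal W=\{w\}$ and $\gr_{v_\alpha}(\OO_{Y,w})=\gr_{v_\alpha}(\widehat\OO_{Y,w})$. So (1) follows from Lemma \ref{lem:galois}.

If $G$ is a reflection group, the function $\psi$ above is linear on each Weyl chamber. Then $D_\alpha$ is a union of intersections of closed chambers with $\tau^\vee$, so it is rational.

Conversely, assume that $\alpha$ is injective on $M$ and that $D_\alpha$ is rational. The cones $gD_\alpha$ are distinct, and they are the maximal domains of linearity of $\psi$ on $\tau^\vee$. If $D_\alpha$ and $gD_\alpha$ share a facet, this facet spans a rational hyperplane on which $\la\alpha,m-g^{-1}m\ra=0$. By injectivity, $g$ fixes the hyperplane pointwise, so $g$ is a reflection. Any two of the cones are joined by a chain of cones sharing facets. Hence these reflections generate $G$.
\end{proof}

\begin{exmp}
Let $\Delta\subseteq\PP^n_\Bbbk$ be the union of $n$ linearly independent Galois conjugate hyperplanes, and let $w$ be their common point. Then $G\subseteq S_n$ is the Galois group acting on the hyperplanes. If $G=S_n$, every lc place centered at $w$ is finitely generated, although $\Delta$ is a prime divisor and \cite[Thm.\ 1.1]{Che25} applied to this pair covers only multiples of $\ord_\Delta$. If $n=3$ and $G=\Z/3$, no lc place of rational rank $3$ is finitely generated.
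\end{exmp}

\begin{exmp}[Reducible $Z$]\label{ex:cubics}
Let $Y=\PP^6$ with coordinates $z_0,z_1,z_2,x_1,y_1,x_2,y_2$, and let $\Delta=E_1+E_2$, where $E_i$ is the cubic defined by
\[
F_i=z_0x_i^2-z_1y_i^2.
\]
Then $-(K_Y+\Delta)$ is the hyperplane class.

We check that the pair is lc. It suffices to do so for $(\mathbb A^6,\dv(F_1F_2))$, omitting the variable $z_2$. Let $\Omega$ be the standard volume form divided by $F_1F_2$, let $\Omega_0$ be the standard invariant volume form of $\mathbb G_m^6$, and put $\rho_i=z_1y_i^2/(z_0x_i^2)$. Then
\[
\Omega^{\otimes2}=\frac{\rho_1}{(1-\rho_1)^2}\cdot\frac{\rho_2}{(1-\rho_2)^2}\cdot\Omega_0^{\otimes2}.
\]
Complete $\rho_1,\rho_2$ to six independent characters. Up to a constant, $\Omega^{\otimes2}$ is then pulled back, along a finite extension of function fields, from the form defining the lc pair
\[
\big(\PP^1,\tfrac12[0]+[1]+\tfrac12[\infty]\big)^2\times\big(\PP^1,[0]+[\infty]\big)^4.
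\]
So it is lc by \cite[Prop.\ 5.20]{KM98}. As $Y$ is smooth, conditions (a) and (b) of the introduction hold.

Now set $z_0=1$, $\kappa=\Bbbk(z_1,z_2)$, $\kappa'=\kappa(\sqrt{z_1})$ and $C=\kappa[x_1,y_1,x_2,y_2]$. Then $C'=\kappa'[p_1,p_2,p_1',p_2']$, where $p_i$ and $p_i'$ are the conjugate elements $x_i\mp\sqrt{z_1}\,y_i$, and $F_i=p_ip_i'$. The image $\zeta$ of the generic point of $\{p_1=p_2=0\}$ is a generic point of $E_1\cap E_2$, and $\Delta$ is snc there. The valuation $v\in\QM^\circ_\zeta(Y,\Delta)$ with weights $(\alpha_1,\alpha_2)$ is the restriction of the monomial valuation of $C'$ with weight $\alpha=(\alpha_1,\alpha_2,0,0)$. We find
\[
D_\alpha=\{(m_1,m_2,m_1',m_2')\in\R_{\ge0}^4:\alpha_1m_1+\alpha_2m_2\le\alpha_1m_1'+\alpha_2m_2'\}.
\]
If $\alpha_1/\alpha_2\notin\Q$, this cone is not rational, and $\gr_v(C)$ is not of finite type by Lemma \ref{lem:galois}. This algebra is obtained from $\gr_v(R(\OO(1)))$ by dehomogenizing and localizing, so the latter is not of finite type either. Thus (c) cannot be omitted from \cite[Thm.\ 1.1]{Che25}.
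\end{exmp}

\begin{exmp}[Divisors that are not $\Q$-Cartier]\label{ex:hexagon}
Let $\tau\subseteq\R^3$ be the cone over the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$, placed at height $1$. Let the Galois group $G$ of $\kappa'=\Bbbk(q)$ over $\kappa=\Bbbk(q^2)$ act by $-1$ on the first two coordinates, and put $Y=S=\Spec(\kappa'[\Lambda]^G)$.

The toric boundary descends to $\Delta=E_1+E_2+E_3$, with one prime divisor for each pair of opposite vertices, in the order listed. The pair $(Y,\Delta)$ is lc. The intersection $E_1\cap E_2$ is irreducible, since the two edges joining $\pm(1,0)$ to $\pm(0,1)$ are conjugate. The monomial valuation with weights $(\alpha_1,\alpha_2)$ at its generic point corresponds to $\alpha=(\alpha_1,\alpha_2,\alpha_1+\alpha_2)$, and
\[
D_\alpha=\tau^\vee\cap\{\alpha_1m_1+\alpha_2m_2\le0\}.
\]
By Lemma \ref{lem:galois}, finite generation fails when $\alpha_1/\alpha_2\notin\Q$. So Corollary \ref{main2} needs its $\Q$-Cartier assumption.
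\end{exmp}

\begin{exmp}[Weak log Fano pairs]\label{ex:nef}
Let $(Y',\Delta')$ be a dlt modification of the pair in Example \ref{ex:cubics}, and let $v$ be as there, with $\alpha_1/\alpha_2\notin\Q$. Then $-(K_{Y'}+\Delta')$ is semi-ample and big. The pair is snc at the generic point of each lc center, so condition (3) of Theorem \ref{main1} holds for $v$. But condition (1) fails for the pullback of a hyperplane.
\end{exmp}

\end{document}
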